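# Birational Types of Real Varieties and Transcendence Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth projective family over $\mathbb Q$ whose fiber at a real number $t$ is birational over $\mathbb R$ to a fixed variety if and only if $t$ is algebraic. Over the field of real Puiseux series we get the same assertion with rationality in place of birational equivalence. It follows that a real closed field satisfies the birational isotriviality theorem exactly when its transcendence degree is infinite, and that Tarski's transfer principle fails for rationality. More generally, we determine the subsets of $\mathbb R^n$ on which a family defined over $\mathbb Q$ can have a given birational type. They are the recursively enumerable unions of semialgebraic sets.

## Introduction

Let $k$ be a field of characteristic zero which is algebraically closed or real closed. Let $T$ be a geometrically integral $k$-variety such that $T(k)$ is Zariski dense. Let $X\to T$ be a smooth projective morphism with geometrically connected fibers, and $Y$ a smooth projective $k$-variety. The locus where the geometric fiber is birational to $Y$ is a countable union of closed subsets [16] (see also [10], [19]). It can be dense without being the whole of $T$, see [12]. If $k$ is countable, such a union might contain every $k$-point. So we have

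**0.1. Problem.** *Assume that $X_t$ is birational to $Y$ over $k$ for every $t\in T(k)$. Does the generic fiber become birational to $Y$ over a finite extension of $k(T)$, which is formally real in the case $k$ is real closed?*

For large algebraically closed fields the answer is affirmative by the birational isotriviality theorem of Bogomolov, Böhning and Graf von Bothmer [8]. There are biregular analogues in [17], [21]. Over such fields there is a $k$-point which is generic over a field of definition of the family.

If the transcendence degree of $k$ is finite, there may be no such point. For cohomological invariants this causes no harm. Terasoma [23], André [1] and Maulik–Poonen [18] find algebraic points at which the Picard number takes its generic value, and Baldi–Binyamini–Urbanik [2] find algebraic points which are Hodge generic. Problem (0.1) asks whether birational types behave in the same way. We have found no counterexample in the literature. In this paper we settle the problem for real closed fields.

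For a field $R$, put $R\{\{\tau\}\}=\bigcup_m R((\tau^{1/m}))$. This is real closed if $R$ is.

**0.2. Theorem.** (i) *There are an open subvariety $T$ of $\mathbb A^1_{\mathbb Q}$ containing all the real points, a smooth projective morphism $X\to T$ with geometrically connected fibers, and a smooth projective $\mathbb Q$-variety $Y$ with the following property. For $t\in\mathbb R$, the fiber $X_t$ is birational to $Y$ over $\mathbb R$ if $t$ is algebraic, and is not stably birational to $Y$ over $\mathbb R$ if $t$ is transcendental.*

(ii) *There is a smooth projective family $X'$ over an open subvariety of $\mathbb A^1_{\mathbb Q(\tau)}$ containing all $t\in\mathbb R$, such that $X'_t$ is rational over $\mathbb R\{\{\tau\}\}$ if $t$ is algebraic, and is not stably rational over this field if $t$ is transcendental.*

This is a special case of a general assertion. Let $t=(t_1,\dots,t_n)$, and let $\mathcal L$ be a recursively enumerable set of finite sequences of polynomials in $\mathbb Z[t]$. For a real closed field $R$, define
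$$
\Sigma_{\mathcal L}(R)=\bigcup_{(f_1,\dots,f_m)\in\mathcal L}\{t\in R^n: f_1(t)\ge0,\dots,f_m(t)\ge0\}.
$$
By a *family* we will mean a smooth quasi-projective morphism of $\mathbb Q$-varieties with geometrically irreducible fibers.

**0.3. Theorem.** (i) *For any $\mathcal L$ there are a family $X\to\mathbb A^n$ and a smooth projective $\mathbb Q$-variety $Y$ such that, for any real closed field $R$ and any $t\in R^n$, the fiber $X_t$ is birational to $Y_R$ if $t\in\Sigma_{\mathcal L}(R)$, and is not stably birational to $Y_R$ otherwise.*

(ii) *For any $\mathcal L$ there is a family $X'\to\mathbb A^n\times\mathbb G_m$ with the following property for any real closed field $R$ and any $t\in R^n$. If $t\in\Sigma_{\mathcal L}(R)$, then $X'_{t,\tau}$ is rational over $L$ for every field $L\supset R$ and every $\tau\in L^*$. Otherwise $X'_{t,\tau}$ is not retract rational, and hence not stably rational, over $R\{\{\tau\}\}$.*

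(iii) *Conversely, for any family $X\to\mathbb A^n$ and any smooth projective geometrically connected $\mathbb Q$-variety $Y$, the set of $t\in\mathbb R^n$ such that $X_t$ is birational to $Y_{\mathbb R}$ is $\Sigma_{\mathcal L}(\mathbb R)$ for some $\mathcal L$.*

Over a dense open subvariety of the base, these families can be made smooth and projective. We deduce

**0.4. Corollary.** (i) *For a real closed field $k$, Problem (0.1) has an affirmative answer for all $X\to T$ and $Y$ if and only if $k$ has infinite transcendence degree over $\mathbb Q$.*

(ii) *There is a smooth projective family over a dense open subvariety of $\mathbb A^2_{\mathbb Q}$ such that every fiber over a real point is rational over $\mathbb R$, while some fiber over a real closed field is not stably rational over that field.*

Benoist and Pirutka [4] prove the irrationality of certain threefolds over a non-archimedean real closed field, and leave their rationality over $\mathbb R$ open. By (ii), no general principle can pass from the first kind of result to the second.

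The main step of the proof is to express the condition $t\in\Sigma_{\mathcal L}(R)$ by a fixed system of quadratic equations over $R(x_1,x_2)$, see (1.4) and (2.1). A computation of arbitrary length is represented by a chain of segments in a semialgebraic set. This chain is then obtained as the image of the exceptional curves over one point of indeterminacy of a rational map.

The use of sums of squares to impose conditions on valuations goes back to Denef [11]. The closest geometric construction is due to Kollár [15], who obtains nontrivial $R$-equivalence over real valued fields by confining the real points of a special fiber to a subvariety with few rational curves. We use this idea in (1.4) and (2.5). The encoding of computations combines standard devices from [3], [5], [14].

We do not settle (0.1) for $k=\overline{\mathbb Q}$, and we do not know whether $Y$ can be a projective space in (0.2)(i), see (2.8).

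## 1. Enumerable sets and sums of squares

We fix $\mathcal L$, a real closed field $R$ and $t\in R^n$, and write $\Sigma(R)$ for $\Sigma_{\mathcal L}(R)$. Intervals are taken in $R$, and $\|\cdot\|$ is the Euclidean norm. All the polynomials defining our sets and varieties have rational coefficients and depend only on $\mathcal L$.

**1.1. Words.** For $i\ne j$ in $\{1,2,3\}$, let $e_{ij}(f)$ be the elementary $3\times3$ matrix with $(i,j)$-entry $f$. Consider the finite alphabet consisting of a test letter $*$ and the letters $[i,j,f]$ with $i\neq j$ and $f\in\{\pm1,\pm t_1,\dots,\pm t_n\}$. The letter $[i,j,f]$ acts on $[-1,1]^3$ by
$$
v\mapsto (2+\|t\|^2)^{-1}e_{ij}(f)\,v .
$$
The letter $*$ acts as the identity on $\{v_1\ge0\}$, and is undefined elsewhere. All these maps are injective. We call a word *admissible* if its letters can be applied successively to $v^0=(0,1,0)$.

As in [5], we use the relations
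$$
e_{ij}(f)e_{ij}(f')=e_{ij}(f+f'),\qquad [e_{ik}(f),e_{kj}(f')]=e_{ij}(ff')\quad(i,j,k\text{ distinct}).
$$
They allow us to compute, for any $f\in\mathbb Z[t]$, a word $\omega(f)$ without test letters which acts by a positive multiple of $e_{12}(f)$. The word $\omega(f)*\omega(-f)$ can be applied to a positive multiple of $v^0$ if and only if $f(t)\ge0$. The result is then again a positive multiple of $v^0$.

Concatenating these words for the members of each sequence in $\mathcal L$, we get a recursively enumerable language $\mathcal W$, independent of $R$ and $t$, such that
$$
t\in\Sigma(R)\iff\mathcal W\text{ contains an admissible word}.\tag{1.1.1}
$$

**1.2. Lemma.** *There are cubes $I=[-1,1]^7$ and $J=[-1,1]^e$, distinct rational points $a^0,a^1\in I$, and a polynomial $g(t,a,b)$ with the following property. Let $\Gamma_t$ be the bipartite graph on $I\sqcup J$ in which $a\in I$ and $b\in J$ are adjacent when $g(t,a,b)=0$. Then $t\in\Sigma(R)$ if and only if $a^0$ and $a^1$ are joined by a finite path in $\Gamma_t$.*

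*Proof.* Since two stacks can simulate the tape of a Turing machine [13, Ch. 7], $\mathcal W$ is the language of a nondeterministic automaton of the following type. It has finitely many states, including an initial state $q_0$ and a final state $q_1$. It has two stacks, which are empty at the start. Each of its finitely many instructions passes from one state to another, and reads a letter, or pushes a given symbol on one stack, or pops a given symbol from one stack. A word is accepted if it is read by a run from $q_0$ to $q_1$.

Number the instructions, and also the stack symbols, by integers between $1$ and $D$. Put
$$
\pi_i(\theta)=(\theta+2i)/(2D+1)\qquad(0\le\theta\le1,\ 1\le i\le D).
$$
The images of the $\pi_i$ are disjoint closed intervals in $(0,1]$. Following [14], we represent a stack $i_1\cdots i_k$ by $\pi_{i_1}\cdots\pi_{i_k}(0)$. Then pushing $i$ is given by $\pi_i$, and popping $i$ by the partial map $\pi_i^{-1}$. We identify the states with distinct rational numbers in $[0,1]$.

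Write a point of $I$ as $(q,\theta_0,\theta_1,\theta_2,v)$ with $v\in[-1,1]^3$. The $i$-th instruction defines an injective partial map $\phi_i$ of $I$. It changes the state $q$, acts on $v$ or on one of the stacks $\theta_1,\theta_2$, and replaces $\theta_0$ with $\pi_i(\theta_0)$. Thus $\theta_0$ records the history of the run, as in [3].

Put $a^0=(q_0,0,0,0,v^0)$. The images of the $\phi_i$ are disjoint and do not contain $a^0$. So every point has at most one predecessor, and $a^0$ has none. It follows that the set of descendants of $a^0$ is stable by the $\phi_i$ and also by their inverses. These descendants correspond to the runs starting at $q_0$ which read admissible words.

Put $a^1=(-1,0,\dots,0)$. Let $E_t\subset I\times I$ be the union of the graphs of the $\phi_i$ and of $\{q=q_1\}\times\{a^1\}$. Then $a^0$ and $a^1$ are equivalent for the equivalence relation generated by $E_t$ if and only if some descendant of $a^0$ has state $q_1$. By (1.1.1) this means that $t\in\Sigma(R)$.

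Clearing denominators, we can write
$$
E_t=\bigcup_i\,\{(a',a'')\in I\times I: h_{ij}(t,a',a'')\ge0\text{ for all }j\}
$$
with finitely many polynomials $h_{ij}$. For a large integer $k$ we have $|h_{ij}|\le H_0(t):=k(1+\|t\|^2)^k$ on $I\times I$. Let $J$ be the cube with coordinates $b=(a',a'',(d_{ij}))$, and define
$$
g=\|a-a'\|^2\|a-a''\|^2+\prod_i\sum_j\bigl(h_{ij}-H_0d_{ij}^2\bigr)^2 .
$$
If $b$ has a neighbor in $\Gamma_t$, then $(a',a'')\in E_t$, and its neighbors are exactly $a'$ and $a''$. Every pair in $E_t$ arises in this way. So the assertion follows. $\square$

**1.3. Realization of the graph.** Let $C$ be the smooth projective curve of genus one over $\mathbb Q$ with affine equation $w^2=1-c^4$. For a vector $a$ with entries in $[-1,1]$, let $\hat a$ be the vector with entries $\sqrt{1-a_i^4}$.

Put $N=15+2e$, and write a point of $R^N$ as $z=(\lambda,A,A',B,B')$ with $A,A'\in R^7$ and $B,B'\in R^e$. Put $\mu=1-\lambda$. Let $\Pi\subset[-1,1]^N$ be the convex polytope
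$$
\lambda\pm A_i\ge0,\quad 0\le A'_i\le\lambda,\quad \mu\pm B_j\ge0,\quad 0\le B'_j\le\mu,\quad\lambda\ge0,\quad\mu\ge0.\tag{1.3.1}
$$
Choose $k>\deg g$. Let $F(t,z)$ be the sum of the squares of the polynomials
$$
\lambda^2A_i'^2+A_i^4-\lambda^4,\qquad \mu^2B_j'^2+B_j^4-\mu^4,\qquad(\lambda\mu)^k g(t,A/\lambda,B/\mu).
$$
Note that the last one is divisible by $\lambda\mu$. Define $W_t=\{z\in\Pi:F(t,z)=0\}$. This set consists of the points
$$
\langle a\rangle=(1,a,\hat a,0,0)\quad(a\in I),\qquad\langle b\rangle=(0,0,0,b,\hat b)\quad(b\in J),
$$
together with the segments from $\langle a\rangle$ to $\langle b\rangle$ for adjacent $a,b$. An interior point of such a segment determines $a$ and $b$. So every point of $W_t$ determines a connected component of the graph $\Gamma_t$, which we call its *class*. Put $p=\langle a^0\rangle$ and $p'=\langle a^1\rangle$.

We will use the following rigidity property.

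(1.3.2) *Let $\varphi\in R(\xi)^N$, and assume that $\varphi(\xi)\in W_t$ for all but finitely many $\xi\in R$. Then $\varphi$ is regular at $0$ and $\infty$, and $\varphi(0),\varphi(\infty)$ are points of $W_t$ having the same class.*

Indeed, $\varphi$ is bounded, and hence regular on $\mathbb P^1(R)$. If its component $\lambda$ is not identically zero, then $(A_i/\lambda,A'_i/\lambda)$ is an $R(\xi)$-point of $C$, and is therefore constant. So $(A,A')=\lambda(a,\hat a)$ for a constant $a\in I$. The same argument applies to $\mu$. If $\lambda$ or $\mu$ vanishes identically, $\varphi$ is constant. Otherwise $g(t,a,b)=0$, and $\varphi$ takes its values in one segment.

We now introduce variables $x_1,x_2$, and put
$$
x=x_1/(1+x_1^2),\qquad y=x_2,\qquad\Omega=\operatorname{Frac}R[[x_1,x_2]]=\operatorname{Frac}R[[x,y]].
$$
Put $\delta=2N$, which bounds the diameter of $\Pi$. Choose a polynomial $H(t)$ of the form $k(1+\|t\|^2)^k$ such that $|F(t,z)-F(t,z')|\le H(t)\|z-z'\|$ on $[-1,1]^N$. Let $\mathcal G$ be the finite set consisting of the affine linear polynomials whose nonnegativity is expressed by (1.3.1), together with
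$$
H(t)x^2-F(t,z),\qquad\delta^2y^2-x^4\|z-p\|^2,\qquad\delta^2x^2-y^2\|z-p'\|^2.\tag{1.3.3}
$$

**1.4. Proposition.** (i) *If $t\in\Sigma(R)$, there is $\gamma\in R(x_1,x_2)^N$ such that, for all $G\in\mathcal G$, the function $G(\gamma)$ is defined and nonnegative at every point of $R^2$ with $x_1x_2\ne0$.*

(ii) *If there is $\gamma\in\Omega^N$ such that $G(\gamma)$ is a sum of squares in $\Omega$ for all $G\in\mathcal G$, then $t\in\Sigma(R)$.*

*Proof.* (i) By (1.2) there are points $p=p_0,p_1,\dots,p_k=p'$ such that each segment $[p_{j-1},p_j]$ is contained in $W_t$. Choose an integer $M$ with $2^{M-2}\ge k\delta$. Define
$$
\rho_j=x^{2Mj}\,(y/x^2)^{2M(k+1)},\qquad\chi_j=\frac{\rho_j}{1+\rho_j},\qquad\gamma=p_0+\sum_{j=1}^k\chi_j\,(p_j-p_{j-1}).
$$
Here $\rho_j$ is defined for $0\le j\le k+1$, and $\rho_{k+1}=(y/x)^{2M(k+1)}$.

Fix a point with $x_1x_2\ne0$. Then $0<|x|\le1/2$. Putting $\varepsilon=|x|^M$, we have
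$$
\rho_{j+1}=\varepsilon^2\rho_j,\qquad k\delta\varepsilon\le x^2\le1 .
$$
Since $1\ge\chi_1\ge\dots\ge\chi_k\ge0$, the point $\gamma$ is a convex combination of the $p_j$, and belongs to $\Pi$.

Let $i$ be the least index in $\{1,\dots,k\}$ with $\rho_i<1/\varepsilon$, and put $i=k$ if there is none. Then $1-\chi_j\le\varepsilon$ for $1\le j<i$, and $\chi_j\le\varepsilon$ for $i<j\le k$. So the distance from $\gamma$ to the point $p_{i-1}+\chi_i(p_i-p_{i-1})$ of $W_t$ is at most $k\delta\varepsilon\le x^2$. This gives $F(t,\gamma)\le H(t)x^2$.

The second polynomial in (1.3.3) is nonnegative on $\Pi$ if $|y|\ge x^2$. If $|y|\le x^2$, then
$$
\chi_j\le\rho_j\le\varepsilon^2\rho_0\le\varepsilon^2|y|/x^2\qquad(1\le j\le k),
$$
and hence $\|\gamma-p\|\le|y|/x^2$. Similarly the third is nonnegative on $\Pi$ if $|y|\le|x|$. If $|y|\ge|x|$, then
$$
1-\chi_j\le1/\rho_j\le\varepsilon^2/\rho_{k+1}\le\varepsilon^2|x/y|\qquad(1\le j\le k),
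$$
and hence $\|\gamma-p'\|\le|x/y|$. This proves (i).

(ii) For a positive real number $\alpha$, let $\nu_\alpha$ be the monomial valuation of $\Omega$ which is trivial on $R$ and satisfies $\nu_\alpha(x)=1$, $\nu_\alpha(y)=\alpha$. Its residue field is $R$ if $\alpha$ is irrational. It is $R(\xi)$ with $\xi=y^j/x^i$ if $\alpha=i/j$ in lowest terms. These fields are formally real, so that
$$
\nu_\alpha\Bigl(\sum f_i^2\Bigr)=2\min_i\nu_\alpha(f_i).\tag{1.4.1}
$$
In particular, if $f$ and $f'$ are sums of squares, then $\nu_\alpha(f)\ge\nu_\alpha(f+f')$. Moreover, the residue of an integral sum of squares is a sum of squares.

Applying this to (1.3.1), we see that $\gamma$ is integral, and that its residue $\bar\gamma_\alpha$ takes values in $\Pi$. Since $F$ is a sum of squares, the first polynomial in (1.3.3) gives $\nu_\alpha(F(t,\gamma))\ge2$. So $\bar\gamma_\alpha$ takes values in $W_t$. The other two polynomials give
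$$
\bar\gamma_\alpha=p\quad(\alpha>2),\qquad\bar\gamma_\alpha=p'\quad(\alpha<1).\tag{1.4.2}
$$

Write $\gamma=(f_1,\dots,f_N)/f_0$ with $f_i\in R[[x,y]]$. Let $m_0,\dots,m_l$ be the monomials corresponding to the successive vertices of the Newton polygon of $f_0$, ordered so that $m_0$ has the least weight for large $\alpha$. Let $z_j\in R^N$ be the coefficient of $m_j$ in $(f_1,\dots,f_N)$ divided by its coefficient in $f_0$. If $\alpha$ is irrational and $m_j$ is the monomial of least weight in $f_0$, then $\bar\gamma_\alpha=z_j$. Thus $z_0=p$ and $z_l=p'$ by (1.4.2).

Now let $\alpha$ be the rational number for which $m_{j-1}$ and $m_j$ have the same weight. The terms of $f_i$ of this weight, divided by $m_j$, form a Laurent polynomial $\bar f_i(\xi)$. The components of $\bar\gamma_\alpha$ are the $\bar f_i/\bar f_0$. The two extreme terms of $\bar f_0$ come from $m_{j-1}$ and $m_j$. By (1.3.2), $\bar\gamma_\alpha$ is regular at $0$ and $\infty$. Its values there are therefore $z_{j-1}$ and $z_j$, and these have the same class.

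So $p$ and $p'$ have the same class, and $t\in\Sigma(R)$ by (1.2). $\square$

## 2. Proof of Theorem (0.3)

**2.1. Quadratic equations.** We use the theorem of Artin and Pfister [20]: for a real closed field $R$, an element of $R(x_1,x_2)$ which is nonnegative on a nonempty Zariski open subset of $R^2$ is a sum of four squares.

Let $d$ bound the degrees in $z$ of the members of $\mathcal G$. Take a variable $Z_m$ for each monomial $m$ in $z$ of degree at most $d$, and denote by $Z_0$ the variable of the constant monomial. Each $G\in\mathcal G$ becomes a linear form $\tilde G$ in these variables. Take also variables $Z_{G,i}$ and $Z_{m,i}$ for $G\in\mathcal G$, nonconstant $m$, and $1\le i\le4$. Let $Z$ denote the vector of all these variables, and let $Q_1,\dots,Q_r$ be the quadratic forms
$$
Z_0Z_{mm'}-Z_mZ_{m'},\qquad Z_0\tilde G-\sum_iZ_{G,i}^2,\qquad Z_0^2-Z_m^2-\sum_iZ_{m,i}^2 .
$$
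Here $m,m'$ are nonconstant, and $\deg mm'\le d$ in the first expression. The coefficients belong to $\mathbb Q[t,x,y]$, and none of the forms becomes zero for any value of $t,x,y$.

We have the following two assertions.

(2.1.1) *If $t\in\Sigma(R)$, the $Q_i$ have a common zero over $R(x_1,x_2)$ with $Z_0=1$.*

(2.1.2) *If $t\notin\Sigma(R)$, the $Q_i$ have no nontrivial common zero over $\Omega$.*

For the first, put $Z_m=m(\gamma)$ with $\gamma$ as in (1.4)(i). The functions $G(\gamma)$ and $1-m(\gamma)^2$ are nonnegative, and hence are sums of four squares.

For the second, note that $\Omega$ is formally real. So a common zero with $Z_0=0$ is trivial. A common zero with $Z_0=1$ has $Z_m=m(\gamma)$ for some $\gamma\in\Omega^N$, and (1.4)(ii) applies.

**2.2. A variety which is rational when there is a solution.** Let $B_0$ be the open subvariety $s(1+x_1^2)\ne0$ of the affine space over $\mathbb Q$ with coordinates
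$$
t,\ x_1,\ x_2,\ u_0,\dots,u_r,\ s .
$$
Take $r+1$ copies $Z^{(0)},\dots,Z^{(r)}$ of $Z$, and further variables $\eta_0,\dots,\eta_{r+2}$. Consider the homogeneous quadratic equations
$$
\sum_{l=0}^ru_l\,Q_i(Z^{(l)})=s\,Z_0^{(i)}\eta_i\quad(1\le i\le r),\qquad\sum_{j=0}^{r+2}\eta_j^2=Z_0^{(0)}\eta_0 .\tag{2.2.1}
$$
Let $V\to B_0$ be the affine scheme defined by (2.2.1) and the condition $Z_0^{(1)}\cdots Z_0^{(r)}\eta_{r+1}\ne0$.

The first $r$ equations eliminate $\eta_1,\dots,\eta_r$. So $V$ is smooth over the space of the $Z^{(l)}$ with $Z_0^{(1)}\cdots Z_0^{(r)}\neq0$, relative to $B_0$. Its fibers over that space are nonempty open subsets of geometrically irreducible quadrics in $\eta_0,\eta_{r+1},\eta_{r+2}$. Hence $V\to B_0$ is smooth with geometrically irreducible fibers.

(2.2.2) *Let $K$ be a field, and consider a $K$-point of $B_0$ with $u_0\ne0$. If the $Q_i$ have a common zero $Z^*$ over $K$ with $Z_0^*=1$, then the fiber of $V$ at this point is rational over $K$.*

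This is the classical projection from a linear subspace of an intersection of quadrics, cf. [9]. Write $Z^{(l)}=\lambda_lZ^*+\zeta^{(l)}$ with $\lambda_l=Z_0^{(l)}$ and $\zeta^{(l)}_0=0$. Since $Q_i(Z^*)=0$, the $r+1$ equations (2.2.1) are affine linear in $\lambda_0,\dots,\lambda_r$. Let $\Delta(\zeta,\eta)$ be their determinant. The part of their zero scheme where $\Delta\ne0$ is isomorphic to an open subvariety of the affine space of $(\zeta,\eta)$. So it is enough to find a geometric point of the fiber with $\Delta\ne0$.

Choose $Z^{(0)}$ such that $Q_i(Z^{(0)})\ne0$ for all $i$. Put $Z^{(l)}=Z^*$ for $l\ge1$, and $\eta_i=u_0Q_i(Z^{(0)})/s$ for $1\le i\le r$. Put $\eta_0=\eta_{r+1}=1$, and solve the last equation for $\eta_{r+2}$. At this point the linear system is triangular, and $\Delta=\pm s^r\eta_0\cdots\eta_r\ne0$. This proves (2.2.2).

**2.3. Absence of points.** Let $S=C^{r+3}$. Denote the coordinates $c$ on its factors by $x_1,x_2,u_0,\dots,u_r$, and put $\kappa=R(S)$. This field is formally real.

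(2.3.1) *Assume $t\notin\Sigma(R)$. Let $L\supset R$ be a field with a valuation $\nu$ which is trivial on $R$ and has residue field $\kappa$. Then $V$ has no $L$-point over $t$ such that $\nu(s)>0$ and such that $x_1,x_2,u_0,\dots,u_r$ are integral and reduce to the elements of $\kappa$ with the same names.*

Assume there is such a point. Multiplying by a scalar, we get a solution of (2.2.1) whose coordinates are integral and do not all reduce to zero. Since $\kappa$ is formally real, the last equation gives
$$
2\min_j\nu(\eta_j)=\nu(Z_0^{(0)})+\nu(\eta_0)\ge\nu(Z^{(0)}_0)+\min_j\nu(\eta_j).
$$
So $\min_j\nu(\eta_j)\ge\nu(Z_0^{(0)})$, and the residues $\bar Z^{(l)}$ are not all zero. They satisfy
$$
\sum_lu_l\,Q_i(\bar Z^{(l)})=0\quad\text{in }\kappa\qquad(1\le i\le r).
$$

We now apply the argument of Springer's theorem [22]. The function $c$ is a local parameter of $C$ at the point $(c,w)=(0,1)$. Therefore $\kappa$ embeds in $\Omega((u_0))\cdots((u_r))$. Let $\nu'$ be the natural valuation of the latter field. Its residue field is $\Omega$, and the $\nu'(u_l)$ form a basis of its value group.

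For each $l$ with $\bar Z^{(l)}\ne0$, let $b_l$ be a coordinate of $\bar Z^{(l)}$ of least value. The values $\nu'(u_lb_l^2)$ are distinct, because they are distinct modulo $2$. Take $l$ for which this value is least, and divide the equations by $u_lb_l^2$. We see that the residue of $\bar Z^{(l)}/b_l$ is a nontrivial common zero of the $Q_i$ over $\Omega$. This contradicts (2.1.2), and proves (2.3.1).

**2.4. Proof of (0.3)(i).** Let $A=S\times C$, which is an abelian variety. Denote by $s$ the coordinate $c$ on the last factor. Then we have a morphism $\mathbb A^n\times A^\circ\to B_0$ for a dense affine open subvariety $A^\circ$ of $A$. Let $X$ be the pull-back of $V$ by this morphism. Put $Y=A\times\mathbb P^b$, where $b$ is the relative dimension of $V$.

Let $K=R(A)$, and let $V_K$ be the generic fiber of $X_t\to A_R$. If $t\in\Sigma(R)$, then $V_K$ is rational by (2.1.1) and (2.2.2). So $X_t$ is birational to $Y_R$.

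Conversely, assume that $X_t$ is stably birational to $Y_R$. Then, for some $j$, the function field $E$ of $X_t\times\mathbb P^j$ is purely transcendental over a subfield $K'$ which is $R$-isomorphic to $K$. A rational map from a projective space to an abelian variety is constant. So the subfield $K$ of $E$ given by $X_t\to A_R$ is contained in $K'$.

The two fields have the same transcendence degree over $R$. Moreover, $K$ is algebraically closed in $E$, because $V_K$ is geometrically integral. Hence $K=K'$. Thus $V_K\times\mathbb P^j$ is rational over $K$, and $V_K$ has a $K$-point. Applying (2.3.1) to the valuation of $K$ along the divisor $S\times\{(0,1)\}$, we get $t\in\Sigma(R)$. $\square$

**2.5. Proof of (0.3)(ii).** Consider the affine space with coordinates $c=(x_1,x_2,u_0,\dots,u_r)$ and $w=(w_1,\dots,w_{r+3})$, and put
$$
h=\sum_j\,(w_j^2+c_j^4-1)^2 .
$$
Over a formally real field, the zeros of $h$ are the points of the affine part of $S$. Let $B'$ be the open subvariety $h(1+x_1^2)\ne0$. We define $X'$ to be the pull-back of $V$ by the morphism
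$$
\mathbb A^n\times\mathbb G_m\times B'\to B_0,\qquad s=\tau/h .
$$
If $t\in\Sigma(R)$, then $X'_{t,\tau}$ is rational by (2.1.1) and (2.2.2), since $B'$ is rational.

Now let $t\notin\Sigma(R)$, and assume that $X'_{t,\tau}$ is retract rational over $R\{\{\tau\}\}$. This means that a dense open subvariety $U$ is a retract of an open subvariety of an affine space. Put $L=\kappa\{\{\tau\}\}$, and let $\nu$ be its valuation with $\nu(\tau)=1$. Let $\sigma\in S(\kappa)$ be the generic point, and let $\sigma'\neq\sigma$ be its image by $w\mapsto-w$. We view $\sigma,\sigma'$ as vectors with entries in $\kappa\subset L$.

We first construct points $P,P'\in U(L)$ whose coordinates $(c,w)$ reduce to $\sigma,\sigma'$ respectively. Add $\tau$ to the coordinate $w_1$ of $\sigma$ or $\sigma'$. Then $\nu(h)=2$ and $\nu(s)=-1$. Take each $Z^{(l)}$ with $Z_0^{(l)}=1$ and with the other coordinates zero. Then (2.2.1) determines $\eta_1,\dots,\eta_r$, and they have positive valuation. The last equation is solved by
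$$
\eta_0=1/2,\qquad\eta_{r+2}=0,\qquad\eta_{r+1}=\bigl(1/4-\eta_1^2-\dots-\eta_r^2\bigr)^{1/2}\in\kappa[[\tau]].
$$
This gives two $\kappa((\tau))$-points of the smooth variety $X'_{t,\tau}$. By the implicit function theorem, we can move them slightly so that they belong to $U$.

Joining $P$ and $P'$ by a line in the affine space and applying the retraction, we get a point $\varphi\in U(L(\lambda))$ with $\varphi(0)=P$ and $\varphi(\infty)=P'$. From now on $c,w,h,s$ denote the corresponding elements of $L(\lambda)$.

For $\alpha\in\mathbb R$, let $\nu_\alpha$ be the Gauss extension of $\nu$ to $L(\lambda)$ with $\nu_\alpha(\lambda)=\alpha$. Its residue field is $\kappa$ if $\alpha$ is irrational, and is a rational function field $\kappa(\xi)$ otherwise. For $f\ne0$, the value $\nu_\alpha(f)$ is continuous in $\alpha$. For a vector, let $\nu_\alpha$ denote the minimum of the values of its entries, and put
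$$
\beta(\alpha)=\nu_\alpha\bigl((c,w)-\sigma\bigr).
$$
This continuous function is positive for $\alpha\gg0$ and vanishes for $\alpha\ll0$. So there is $\alpha_0$ such that $\beta(\alpha_0)=0$ and $\beta>0$ on $(\alpha_0,\infty)$.

For irrational $\alpha>\alpha_0$, the vector $(c,w)$ reduces to $\sigma$. So (2.3.1) implies $\nu_\alpha(s)\le0$, that is, $\nu_\alpha(h)\ge1$. By continuity $\nu_{\alpha_0}(h)\ge1$.

The vector $(c,w)$ is integral for $\nu_{\alpha_0}$, and its residue is thus a point of $S$ over $\kappa$ or $\kappa(\xi)$. Since $S$ is an abelian variety, this residue is a $\kappa$-point $\sigma''$. Hence $\nu_\alpha((c,w)-\sigma'')>0$ for $\alpha=\alpha_0$, and so for all $\alpha$ near $\alpha_0$. Taking $\alpha>\alpha_0$, we get $\sigma''=\sigma$. This contradicts $\beta(\alpha_0)=0$. $\square$

**2.6. Proof of (0.3)(iii).** Fix embeddings of $X$ and $Y$ in projective spaces. For an integer $d$, consider the following condition on $t$. There are rational maps, given by real forms of degree at most $d$, which induce mutually inverse bijections between the complex points of nonempty open subsets of $X_t$ and $Y$. Each of these subsets is defined by the nonvanishing of a form of degree at most $d$.

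This condition is a first order formula in the language of ordered fields, and is computable from $d$. The fiber $X_t$ is birational to $Y_{\mathbb R}$ if and only if it holds for some $d$.

By Tarski's effective elimination of quantifiers (see [7]), the locus in question is a recursively enumerable union of sets $\{f=0,\ g_1>0,\dots,g_m>0\}$ with $f,g_i\in\mathbb Z[t]$. Since $\mathbb R$ is archimedean, such a set is the union over $k\ge1$ of the sets $\{\pm f\ge0,\ kg_i-1\ge0\}$. This completes the proof of Theorem (0.3). $\square$

**2.7. Proof of (0.2) and (0.4).** By resolution of singularities, the generic fiber of a family has a smooth projective compactification. Spreading it out, we get a smooth projective family over a dense open subvariety of the base, whose fibers are birational to the original ones. We apply this to $X$ and $X'$.

Let $\mathcal L_n$ be the set of pairs $(f,-f)$ with $0\ne f\in\mathbb Z[t_1,\dots,t_n]$. Then $\Sigma_{\mathcal L_n}(R)$ consists of the $t$ whose coordinates are algebraically dependent over $\mathbb Q$.

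For $n=1$, this gives (0.2) except at finitely many $t\in\mathbb R$. Choose an integer $a$ such that $[a,a+1]$ contains none of these, and take the pull-back by $t\mapsto a+1/(1+t^2)$. This map preserves both algebraic and transcendental numbers. So (0.2) follows.

Let $k$ be a real closed field of finite transcendence degree, and take $\mathcal L=\mathcal L_n$ with $n$ larger than this degree. Then $X_t$ is birational to $Y_k$ for every $t\in k^n$. On the other hand, let $R$ be a real closure of a formally real finite extension of $k(t_1,\dots,t_n)$. The generic point does not belong to $\Sigma(R)$. So the generic fiber is not birational to $Y$ over $R$, and the answer to (0.1) is negative.

Assume next that the transcendence degree of $k$ is infinite. We may suppose that $T$ is smooth, and that the data of (0.1) are defined over a finitely generated subfield $k_0$. Étale coordinates defined over $k_0$ identify a semialgebraic neighborhood of a point of $T(k)$ with an open box. Every open interval of $k$ contains infinitely many algebraically independent elements. So some $t\in T(k)$ is generic over $k_0$.

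A birational map between $X_t$ and $Y$ exists over $k$. By Tarski's principle applied to maps of the same degree, one exists over the real closure of $k_0(t)$ in $k$, and hence over a finite extension of $k_0(t)$ contained in $k$. It spreads out over an étale $T$-scheme $T'$, defined over $k_0$, which has a $k$-point. The component of $T'_k$ through this smooth point has a formally real function field. This proves (0.4)(i).

For (0.4)(ii), let $n=1$, and let $\mathcal L$ consist of the polynomials $j-t^2$ for $j\ge1$. Then $\Sigma(\mathbb R)=\mathbb R$, and all the real fibers of $X'$ are rational. Let $R$ be a real closed field with an element $t$ which is larger than every integer. Then $t\notin\Sigma(R)$, and $X'_{t,\tau}$ is not stably rational over $R\{\{\tau\}\}$. Since $t$ and $\tau$ are algebraically independent over $\mathbb Q$, the point $(t,\tau)$ belongs to the open subvariety over which the smooth projective model is defined. $\square$

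**2.8. Remarks.** (i) Other choices of $\mathcal L$ give families for which the locus in (0.3)(i) is $\mathbb Q$, or any recursively enumerable set of integers. Enumerating the real algebraic numbers and surrounding them with small rational intervals, we get also dense open loci of arbitrarily small Lebesgue measure which contain all the real algebraic numbers.

(ii) The sets $\Sigma_{\mathcal L}(\mathbb R)$ are the halting sets of the machines of Blum, Shub and Smale [6] with rational constants. The constants of $\mathbb R(x_1,x_2)$ are the elements $f$ such that $1+f^4$ is a square. So (2.1) shows that every such halting set is Diophantine over $\mathbb R(x_1,x_2)$. This may be viewed as an analogue of Matiyasevich's theorem for computation over the real numbers.

(iii) Over a field containing $\sqrt{-1}$, every element is a sum of two squares, and the $Q_i$ always have a common zero with $Z_0=1$. By (2.2.2), all the geometric fibers of $X$ are birational to $Y$, and those of $X'$ are rational. Hence our examples say nothing about (0.1) for $k=\overline{\mathbb Q}$. What is missing there is a substitute for Pfister's theorem, which provides a certificate of bounded length for each of the inequalities in (1.4). The argument in (2.5) needs a nontrivial valuation of the ground field with formally real residue field, and $\mathbb R$ has none. This is why (0.2)(ii) is stated over Puiseux series.

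## References

[1] Y. André, Pour une théorie inconditionnelle des motifs, Publ. Math. IHES 83 (1996), 5–49.

[2] G. Baldi, G. Binyamini and D. Urbanik, Algebraic Hodge generic points are dense, preprint (arXiv:2606.08882).

[3] C.H. Bennett, Logical reversibility of computation, IBM J. Res. Develop. 17 (1973), 525–532.

[4] O. Benoist and A. Pirutka, On the rationality of some real threefolds, preprint (arXiv:2412.13624).

[5] M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, SIAM J. Comput. 21 (1992), 54–58.

[6] L. Blum, M. Shub and S. Smale, On a theory of computation and complexity over the real numbers, Bull. Amer. Math. Soc. 21 (1989), 1–46.

[7] J. Bochnak, M. Coste and M.-F. Roy, Real algebraic geometry, Springer, Berlin, 1998.

[8] F. Bogomolov, C. Böhning and H.-C. Graf von Bothmer, Birationally isotrivial fiber spaces, Eur. J. Math. 2 (2016), 45–54.

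[9] J.-L. Colliot-Thélène, J.-J. Sansuc and P. Swinnerton-Dyer, Intersections of two quadrics and Châtelet surfaces I, J. Reine Angew. Math. 373 (1987), 37–107.

[10] T. de Fernex and D. Fusi, Rationality in families of threefolds, Rend. Circ. Mat. Palermo 62 (2013), 127–135.

[11] J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, Trans. Amer. Math. Soc. 242 (1978), 391–399.

[12] B. Hassett, A. Pirutka and Y. Tschinkel, Stable rationality of quadric surface bundles over surfaces, Acta Math. 220 (2018), 341–365.

[13] J.E. Hopcroft and J.D. Ullman, Introduction to automata theory, languages, and computation, Addison-Wesley, Reading, 1979.

[14] P. Koiran, M. Cosnard and M. Garzon, Computability with low-dimensional dynamical systems, Theoret. Comput. Sci. 132 (1994), 113–128.

[15] J. Kollár, Specialization of zero cycles, Publ. RIMS, Kyoto Univ. 40 (2004), 689–708.

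[16] M. Kontsevich and Y. Tschinkel, Specialization of birational types, Invent. Math. 217 (2019), 415–432.

[17] H. Kraft and P. Russell, Families of group actions, generic isotriviality, and linearization, Transform. Groups 19 (2014), 779–792.

[18] D. Maulik and B. Poonen, Néron–Severi groups under specialization, Duke Math. J. 161 (2012), 2167–2206.

[19] J. Nicaise and E. Shinder, The motivic nearby fiber and degeneration of stable rationality, Invent. Math. 217 (2019), 377–413.

[20] A. Pfister, Zur Darstellung definiter Funktionen als Summe von Quadraten, Invent. Math. 4 (1967), 229–237.

[21] P. Poczobut, An algebraic variant of the Fischer–Grauert theorem, preprint (arXiv:2108.10041).

[22] T.A. Springer, Quadratic forms over fields with a discrete valuation I, Indag. Math. 17 (1955), 352–362.

[23] T. Terasoma, Complete intersections with middle Picard number 1 defined over $\mathbb Q$, Math. Z. 189 (1985), 289–296.
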